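\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,geometry,hyperref}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand\dvr{\operatorname{div}}
\newcommand\tr{\operatorname{tr}}
\newcommand\sym{\operatorname{sym}}
\newcommand\cof{\operatorname{cof}}
\newcommand\R{\mathbb R}
\newcommand\D{\mathbb D}
\newcommand\I{\mathbb I}
\newcommand\cS{\mathcal S}
\newcommand\cA{\mathcal A}
\newcommand\cK{\mathcal K}
\newcommand\cH{\mathcal H}
\newcommand\cE{\mathcal E}
\newcommand\cJ{\mathcal J}
\newcommand\cT{\mathcal T}
\newcommand\fm{\mathfrak m}

\begin{document}

\title{Global well-posedness for large data of a class of three-dimensional
compressible non-Newtonian Navier--Stokes equations}
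\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Navier--Stokes equations for a class of shear-thickening compressible fluids on the three-dimensional torus have a unique global strong solution for arbitrarily large initial data with positive density. The shear stress has power-law growth with $11/5<p\le 23/10$, the bulk viscosity grows exponentially with the divergence of the velocity, and the pressure is any smooth function of polynomial growth. For this class of pressures the result fails if the bulk viscosity grows only polynomially. The main tool is a Schauder estimate for the stationary system which is linear in the H\"older norm of the pressure.
\end{abstract}

\section{Introduction}
A barotropic viscous fluid with density $\varrho$, velocity $u$ and pressure $\pi(\varrho)$ obeys
\begin{equation}\label{NS}
\begin{alignedat}{2}
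\partial_t(\varrho u)+\dvr(\varrho u\otimes u)+\nabla\pi(\varrho)&=\dvr\cS&\quad&\text{in }Q_T,\\
\partial_t\varrho+\dvr(\varrho u)&=0&&\text{in }Q_T,\\
(\varrho,u)(0,\cdot)&=(\varrho_0,u_0)&&\text{in }\Omega.
\end{alignedat}
\end{equation}
Throughout, $\Omega=(\R/2\mathbb Z)^3$ and $Q_T=(0,T)\times\Omega$. The viscous stress is
\begin{equation}\label{law}
\cS=\cS(\D u)=2\mu(|\D^Du|^2)\D^Du+\eta(\dvr u)\dvr u\,\I,
\end{equation}
where $\D u$ is the symmetric gradient and $\D^Du$ its traceless part. The functions $\mu$, $\eta$, $\pi$ are smooth on $[0,\infty)$, $\R$, $(0,\infty)$, respectively.

\subsection{Discussion and main result}
Kalousek, M\'acha and Ne\v casov\'a \cite{KMN} proved that \eqref{NS}--\eqref{law} has a strong solution on a short time interval whenever the stress is elliptic. We ask whether a nonlinear viscosity can make the problem well posed for all times.

For constant viscosities, smooth three-dimensional solutions can implode, as shown by Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS}. Global strong solutions for large data without symmetry are known for few compressible models. Vaigant and Kazhikhov \cite{VK} obtained them in two dimensions for a bulk viscosity that grows with the density. In three dimensions they were recently obtained for capillary fluids \cite{HMZ,GHMZ}, where a change of velocity makes the equation for the density parabolic.

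For incompressible fluids, the use of shear thickening to gain well-posedness goes back to Ladyzhenskaya \cite{Lad}. In three dimensions, periodic power-law flows have global strong solutions if $p\ge11/5$, see \cite{MNRR}. The multidimensional large-data theory of compressible non-Newtonian fluids deals mostly with generalized solutions. Mamontov \cite{Ma1} constructed weak solutions for exponentially growing viscosity and linear pressure, and he studied global regularity estimates in \cite{Ma2}. Feireisl, Liao and M\'alek \cite{FLM} constructed weak solutions for a singular bulk viscosity that keeps $\dvr u$ bounded. Dissipative solutions were introduced in \cite{AFN}, and \cite{AF} contains a recent account. Weak solutions of the semi-stationary and stationary systems are treated in \cite{PS,BS}.

Put $\varphi(r)=2\mu(r^2)r$ and $b(r)=\eta(r)r$. We assume that, for some $c,C>0$, $p\in(\frac{11}5,\frac{23}{10}]$ and $\gamma\ge1$,
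\begin{enumerate}[label=(H\arabic*)]
\item on $[0,\infty)$ the function $\varphi$ is convex, $r\varphi'(r)\le\frac{13}{10}\varphi(r)$, and
\[cr(1+r)^{p-2}\le\varphi(r)\le Cr(1+r)^{p-2};\]
\item $c(1+|b|)\le b'\le C(1+|b|)$ on $\R$;
\item $|\pi(r)|+|r\pi'(r)|\le C(r+1/r)^\gamma$ for $r>0$.
\end{enumerate}
The model case, with arbitrary $\mu_0,\eta_0,k>0$, is
\[
\mu(s)=\mu_0(1+ks)^{\frac{p-2}2},\qquad \eta(r)=\eta_0\frac{\sinh kr}{kr},\qquad \pi(\varrho)=\varrho^\gamma .
\]
For small $k$ it is as close to the Newtonian law as one wishes on any bounded range of strain rates.

We call $(\varrho,u)\in W^{1,2}(Q_T)$ a \emph{strong solution} if \eqref{NS} holds almost everywhere, $\varrho$ lies between two positive constants, and
\[
\nabla u,\ \cS\in L^3(0,T;L^\infty(\Omega)),\qquad \cS\in L^2(0,T;W^{1,2}(\Omega)).
\]

\begin{Theorem}\label{main}
Assume {\rm(H1)--(H3)}. Let $q>3$, $u_0\in W^{2,q}(\Omega)$, $\varrho_0\in W^{1,q}(\Omega)$ and $\min\varrho_0>0$. Then for every $T>0$ problem \eqref{NS}--\eqref{law} has exactly one strong solution. For some $\alpha>0$ depending only on $q,\mu,\eta$, it satisfies
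\begin{gather*}
\varrho\in L^\infty(0,T;C^\alpha\cap W^{1,2}),\qquad
u\in L^\infty(0,T;W^{2,2})\cap L^{10/3}(0,T;C^{1,\alpha}),\\
\partial_tu\in L^\infty(0,T;L^2)\cap L^2(0,T;W^{1,2}).
\end{gather*}
\end{Theorem}

Thus the fluid neither implodes nor forms a vacuum in finite time. The data are those of \cite{KMN}, and the solution extends the local one found there. We know of no earlier large-data global existence and uniqueness theorem for \eqref{NS}--\eqref{law} with nonconstant pressure in three dimensions.

As in \cite{KMN}, the pressure need not be monotone. In this generality the exponential growth in (H2) cannot be replaced by any power.

\begin{Proposition}\label{blow}
Assume {\rm(H1)}, $c\le b'\le C(1+|b|)$ and $|b(r)|\le C(1+|r|)^{m-1}$ for some $m\ge p$. Let $\pi(\varrho)=-\varrho^m$. Then there are smooth data with $\varrho_0>0$ and a time $T$ for which no strong solution exists.
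\end{Proposition}

\begin{Remark}
The bound $p>11/5$ is the condition for the energy to be subcritical with respect to the incompressible scaling. The bound $23/10$ comes from the constants in Lemma \ref{operators} and is not expected to be optimal. We do not prove that smooth data give $C^\infty$ solutions, or that the solution stays in the maximal regularity class of \cite{KMN}. Proposition \ref{blow} says nothing about increasing pressures.
\end{Remark}

The proof has two parts. Section \ref{stat} treats the momentum equation at a fixed time as a stationary system. It bounds the H\"older seminorm of $\D u$ linearly by that of the pressure, and $\|\D u\|_\infty$ by $\|\dvr u\|_\infty$ times a logarithm. Section \ref{evol} bounds the acceleration by a power of $\|\varrho\|_\infty+\|1/\varrho\|_\infty$, using estimates in the manner of Hoff \cite{Hoff}. By (H2), $\dvr u$ is only logarithmic in the stress, and the estimates close by an argument of Beale--Kato--Majda type \cite{BKM}. The use of stationary regularity on time slices follows the planar incompressible theory \cite{KMS}.

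\subsection{Notation}
We write $\|\cdot\|_s$ for the norm of $L^s(\Omega)$, $[\,\cdot\,]_\alpha$ for the H\"older seminorm, and $(g)_B$ for the mean of $g$ over $B$. Functions on $\Omega$ are identified with periodic functions on $\R^3$, and $\delta_\xi g=g(\cdot+\xi)-g$. A dot denotes the Euclidean product of vectors or matrices. We abbreviate
\[
E=\D^Du,\qquad d=\dvr u,\qquad S(E)=2\mu(|E|^2)E .
\]
The stress $\cS(D)$ is the gradient of $W(D)=\int_0^{|D^D|}\varphi+\int_0^{\tr D}b$. By (H1) and (H2), symmetric matrices $D,A$ satisfy
\begin{gather}
c|A|^2\le\cS'(D)A\cdot A\le C(1+|\cS(D)|)|A|^2,\label{ell}\\
c(|D|^2+|D|^p)\le W(D)\le\cS(D)\cdot D,\qquad |b(\tr D)|\le C(1+W(D)).\label{pot}
\end{gather}
Hypothesis (H2) says that $\operatorname{sgn}(b)\log(1+|b|)$ is bi-Lipschitz. Hence
\begin{equation}\label{logb}
|r-r'|\le C\log(1+|b(r)-b(r')|),\qquad
\log\frac{1+|b(r)|}{1+|b(r')|}\le C|r-r'|.
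\end{equation}
For a vector field $f$ with zero mean on $\Omega$, or with compact support in $\R^3$, we put $\cJ f=2\D\Delta^{-1}f-(\dvr\Delta^{-1}f)\I$. This field is symmetric and $\dvr\cJ f=f$.

\section{Global-in-time well-posedness}\label{evol}
Here we deduce Theorem \ref{main} from Theorem \ref{reg}, whose proof is independent of this section. Fix $T>0$ and $\alpha=\min\{\alpha_0,1-3/q\}$, with $\alpha_0$ from that theorem.

\subsection{Approximate system in Lagrangian coordinates}
For $\varepsilon\in(0,1]$ we relax the inertial term and consider
\begin{equation}\label{app}
\begin{gathered}
\partial_t\varrho+\dvr(\varrho u)=0,\qquad
\partial_tw+u\cdot\nabla w=a:=\frac{u-w}\varepsilon,\\
\dvr\cS(\D u)=\nabla\pi(\varrho)+\varrho a .
\end{gathered}
\end{equation}
Take smooth $(\varrho_0^\varepsilon,u_0^\varepsilon)\to(\varrho_0,u_0)$ in $W^{1,q}\times W^{2,q}$. Define $a_0^\varepsilon$ by the last equation of \eqref{app} and set $w(0)=u_0^\varepsilon-\varepsilon a_0^\varepsilon$. Then $a_0^\varepsilon$ is bounded in $L^2$. We let the data converge so slowly that $\varepsilon\|a_0^\varepsilon\|_6^2$ is bounded too, and we drop the index $\varepsilon$.

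Let $X$ be the flow of $u$ and write $\tilde g=g\circ X$. Then $\tilde\varrho=\varrho_0/\det\nabla X$, and \eqref{app} becomes
\begin{gather}
\partial_tX=\tilde u,\qquad \varepsilon\partial_t\tilde w=\tilde u-\tilde w,\qquad
\varrho_0(\tilde u-\tilde w)-\varepsilon\dvr\cT=0,\label{lag}\\
\cT=\Big(\cS\big(\sym(\nabla\tilde u(\nabla X)^{-1})\big)-\pi\big(\varrho_0/\det\nabla X\big)\I\Big)\cof\nabla X.\notag
\end{gather}
As long as $X$ is a diffeomorphism, the left side of the last equation in \eqref{lag} is a smooth function of $(X-\mathrm{id},\tilde w,\tilde u)\in C^{1,\alpha}\times L^6\times C^{1,\alpha}$ with values in $L^6+\dvr C^\alpha$. In Eulerian variables, its derivative with respect to $\tilde u$ is
\[
v\mapsto\varrho v-\varepsilon\dvr(\cS'(\D u)\D v).
\]
This is an isomorphism by \eqref{ell}, Korn's inequality and linear Schauder theory. The equation holds at $t=0$, so the implicit function theorem turns \eqref{lag} into a smooth ordinary differential equation for $(X,\tilde w)$. We obtain a solution on a maximal interval $[0,T^*)$, smooth in time with values in the above spaces.

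If $T^*<\infty$, then
\begin{equation}\label{cont}
\sup_{t<T^*}\big(\|u\|_{C^{1,\alpha}}+\|a\|_6\big)=\infty .
\end{equation}
Indeed, otherwise $(X-\mathrm{id},\tilde w,\tilde u)$, $1/\det\nabla X$ and the inverse of the linearized operator stay bounded. Differentiating the last equation in \eqref{lag}, we see that $\partial_t\tilde u$ stays bounded as well. The solution then has a limit at $T^*$ and can be continued.

\subsection{Estimates of the acceleration}
Let $t<\min\{T,T^*\}$. Constants may depend on $T$ and on the data, but not on $\varepsilon$ or $T^*$. Choose $R_0\ge3$ with $R_0^{-1}\le\varrho_0\le R_0$ and put
\begin{gather*}
R(t)=R_0\exp\int_0^t\|d\|_\infty,\qquad P=\pi(\varrho),\\
y=1+\int_\Omega W(\D u),\qquad z=\int_\Omega\varrho|a|^2,\qquad n=\|\varrho a\|_{10/3}.
\end{gather*}
The function $R$ is nondecreasing, $R^{-1}\le\varrho\le R$, and $|P|+|\varrho\pi'(\varrho)|\le CR^\gamma$.

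\begin{Lemma}\label{acc}
With $\dot u=\partial_tu+u\cdot\nabla u$ we have
\[
y(t)+z(t)+\int_0^t\big(\|\dot u\|_{W^{1,2}}^2+n^{10/3}\big)\le CR(t)^C .
\]
\end{Lemma}

\begin{proof}
Material derivatives are time derivatives in Lagrangian coordinates, so the following computations are justified. We use $(\nabla u)^{\textstyle\cdot}=\nabla\dot u-(\nabla u)^2$, $u=w+\varepsilon a$, $\dot u=a+\varepsilon\dot a$, and
\begin{equation}\label{weak}
\int_\Omega\varrho a\cdot v+(\cS-P\I)\cdot\nabla v=0\qquad\text{for }v\in W^{1,2}(\Omega).
\end{equation}
The choice $v=u$ gives $\frac12\frac{\rm d}{{\rm d}t}\int\varrho|w|^2+\varepsilon z+\int\cS\cdot\D u=\int Pd$. By \eqref{pot},
\begin{equation}\label{lev0}
\int_0^ty\le CR(t)^{2\gamma}.
\end{equation}
The choice $v=\dot u$ gives
\begin{multline*}
\frac{\rm d}{{\rm d}t}\Big(y-\int Pd+\frac\varepsilon2z\Big)+z\\
=\int\Big(Wd-(\cS-P\I)\cdot(\nabla u)^2-(P-\varrho\pi')d^2\Big)
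\le CR^\gamma\int(1+|\cS|)|\nabla u|^2 .
\end{multline*}
We apply \eqref{L1} with $f=\varrho a$, for which $N^2\le2Rz+2y^{2/p'}$. By Young's inequality the right side is at most $\frac12z+CR^Cy^{1+\varsigma}$, where $\varsigma=\frac2{5p-9}<1$ because $p>11/5$. Also $|\int Pd|\le\frac12y+CR^{2\gamma}$. Integration and \eqref{lev0} yield
\[
\sup_{[0,t]}y+\int_0^tz\le CR(t)^C\big(\sup_{[0,t]}y\big)^\varsigma ,
\]
and therefore
\begin{equation}\label{lev1}
\sup_{[0,t]}y+\int_0^tz\le CR(t)^C .
\end{equation}

Next we differentiate \eqref{weak} in time for a test function transported by the flow, and then insert $v=\dot u$. With $\Sigma=\cS-P\I$ we get
\[
\tfrac12z'+\varepsilon\int\varrho|\dot a|^2+\int\big(\dot\Sigma+d\,\Sigma-\Sigma(\nabla u)^\top\big)\cdot\nabla\dot u=0 .
\]
Here $\dot\Sigma=\cS'(\D u)(\D\dot u-\sym(\nabla u)^2)+\varrho\pi'd\,\I$. By \eqref{ell}, the inequalities of Korn and Young, \eqref{L2} and \eqref{lev1},
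\[
z'+c\|\nabla\dot u\|_2^2\le CR^C\int\Big((1+|\cS|)|\nabla u|^4+(1+|\cS|)^2|\nabla u|^2\Big)\le CR^C(1+z)^{9/5}.
\]
Since $9/5<2$ and $\int_0^tz$ is controlled, the same absorption gives $z(t)+\int_0^t\|\nabla\dot u\|_2^2\le CR(t)^C$.

By \eqref{weak}, $\int\varrho a=0$ at all times. Hence $\int\varrho\dot u=0$ and $\|\dot u\|_6\le CR\|\nabla\dot u\|_2$. Finally,
\begin{equation}\label{duh}
\tilde a(t)=\exp(-t/\varepsilon)a_0+\frac1\varepsilon\int_0^t\exp\big((s-t)/\varepsilon\big)\partial_t\tilde u(s)\,{\rm d}s .
\end{equation}
Young's convolution inequality gives $\int_0^t\|a\|_6^2\le CR(t)^C$. We conclude by $n^{10/3}\le\|\varrho a\|_2^{4/3}\|\varrho a\|_6^2$.
\end{proof}

\subsection{Estimates of the density}
The logarithmic derivative of the distance between two trajectories is bounded by $\|\D u\|_\infty$, and $(\log\varrho)^{\textstyle\cdot}=-d$. Consequently
\[
[\log\varrho(t)]_\alpha\le\Lambda(t):=3+[\log\varrho_0]_\alpha+\int_0^t\big(\|\D u\|_\infty[\log\varrho]_\alpha+[d]_\alpha\big),
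\]
and $[P]_\alpha\le CR^\gamma\Lambda$. Put $L=\log\Lambda$ and $J=R+n+L$. As in Theorem \ref{reg}, let $M=\|E\|_\infty$ and $\ell=\log(3+[\D u]_\alpha)$. Estimate \eqref{sch} gives
\begin{equation}\label{Lprime}
[\D u]_\alpha\le C(M+R^\gamma\Lambda+n),\qquad L'\le C(M+\|d\|_\infty+R^\gamma+n).
\end{equation}
The second inequality relies on \eqref{sch} being linear in $[P]_\alpha$. From \eqref{Lprime}, \eqref{stress}, \eqref{logb} and Lemma \ref{acc} we obtain
\[
\ell\le CL+C\log(J+M),\qquad\|d\|_\infty\le C\log(J+M).
\]
Inserted in \eqref{lip}, these bounds first show that $M\le CJ^C$. Then $\log(J+M)\le C\log J$, and a second use of \eqref{lip} gives
\begin{equation}\label{Mfinal}
\|d\|_\infty\le C\log J,\qquad M\le C(R^C+n+L\log J).
\end{equation}

Let $\Gamma\ge\gamma$ exceed the exponents of $R$ in \eqref{Mfinal} and in Lemma \ref{acc}, and put $V=L+R^\Gamma$. Since $R'=\|d\|_\infty R$,
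\[
V'\le C\big(n+V\log(V+n)\big)\le C(n+V\log V).
\]
The function $A(t)=1+\int_0^tn^2$ satisfies $A\le CV$ by Lemma \ref{acc}. Thus
\[
\int_0^t\frac{n^2}{V^2}\le C\int_0^t\frac{A'}{A^2}\le C .
\]
Gronwall's lemma applied to $(\log V)'\le C\log V+Cn/V$ now shows that $V\le C$.

So $R$, $\Lambda$ and all quantities in Lemma \ref{acc} are bounded. In particular $\ell+\|d\|_\infty\le C\log(2+n)$. We return to Theorem \ref{reg}, and use Korn's inequality in $C^\alpha$ and the conservation of $\int\varrho u$, to get
\begin{equation}\label{final}
M^{p-1}+\|u\|_{C^{1,\alpha}}\le C(1+n),\qquad\|\cS\|_\infty\le C(1+n)\log(2+n).
\end{equation}
For fixed $\varepsilon$, formula \eqref{duh} bounds $\sup_t\|a\|_6$, and hence $\sup_tn$. By \eqref{final} and \eqref{cont}, $T^*>T$.

\subsection{The limit passage}
By \eqref{final}, $u$ is bounded in $L^{10/3}(0,T;C^{1,\alpha})$ and $\cS$ in $L^3(0,T;L^\infty)$. The maps $X(t)$ are therefore uniformly bi-Lipschitz. Put
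\[
\omega_h(g)^2=h^{-3}\int_{|\xi|<h}\|\delta_\xi g\|_2^2\,{\rm d}\xi .
\]
Since $\omega_{2h}\le2\omega_h$, a change of variables gives $\omega_h(g\circ X^{\pm1})\le C\omega_h(g)$. Taking $v=\delta_{-\xi}\delta_\xi u$ in \eqref{weak} and using \eqref{ell}, we find
\[
\omega_h(\nabla u)\le C\omega_h(\log\varrho)+Ch .
\]
On the other hand, $\log\tilde\varrho=\log\varrho_0-\int_0^t\tilde d$ implies $\omega_h(\log\varrho(t))\le Ch+C\int_0^t\omega_h(d)$. By Gronwall's lemma both moduli are at most $Ch$. Thus $(\varrho,u)$ is bounded in $L^\infty(0,T;W^{1,2}\times W^{2,2})$. It follows that $\partial_t\varrho$ is bounded in $L^\infty(0,T;L^2)$ and $\partial_tu=\dot u-u\cdot\nabla u$ in $L^2(0,T;W^{1,2})$.

Along a sequence $\varepsilon\to0$, the Aubin--Lions lemma gives convergence of $\varrho$ in $C(\overline{Q_T})$ and of $u$ in $C([0,T];W^{1,2})$. The stresses converge in measure, hence in $L^2(Q_T)$. Moreover $u-w=\varepsilon a\to0$ in $L^\infty(0,T;L^2)$. We pass to the limit in the continuity equation and in
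\[
\partial_t(\varrho w)+\dvr(\varrho w\otimes u)=\varrho a=\dvr\cS-\nabla\pi(\varrho).
\]
The limit solves \eqref{NS} and inherits all the bounds. In particular $\varrho\dot u$, and hence $\partial_tu$, lies in $L^\infty(0,T;L^2)$. The chain rule gives $\nabla S(E)\in L^2(Q_T)$, and the momentum equation then gives $\nabla b(d)\in L^2(Q_T)$. This proves existence.

\subsection{Uniqueness}\label{uniq}
Two strong solutions with the same data have bi-Lipschitz flows $X_1,X_2$ and satisfy $\varrho_0\partial_t\tilde u_i=\dvr\cT_i$. Put $v=\tilde u_1-\tilde u_2$,
\[
G=\nabla X_1-\nabla X_2=\int_0^t\nabla v,\qquad A=\sym\big(\nabla v(\nabla X_1)^{-1}\big).
\]
The strain rates $D_i=(\D u_i)\circ X_i$ obey $|D_1-D_2-A|\le C|\nabla\tilde u_2||G|$. Write $\cS_i=\cS(D_i)$. We apply \eqref{ell} on the segment from $D_2$ to $D_1$, where $|\cS|\le C(|\cS_1|+|\cS_2|)$, and obtain
\[
(\cT_1-\cT_2)\cdot\nabla v\ge c|A|^2-C(1+|\cS_1|+|\cS_2|)\big(|\nabla\tilde u_2|^2|G|^2+|G||\nabla v|\big).
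\]
Korn's inequality for $v\circ X_1^{-1}$ gives $\|\nabla v\|_2\le C\|A\|_2$. Testing the difference of the equations with $v$, we get
\[
\int_\Omega\varrho_0|v(t)|^2+\int_0^t\|\nabla v\|_2^2\le C\int_0^tg\|G\|_2^2\le CT\int_0^tg(s)\int_0^s\|\nabla v\|_2^2\,{\rm d}s .
\]
Here $g=(1+\|\cS_1\|_\infty+\|\cS_2\|_\infty+\|\nabla u_2\|_\infty)^3$ is integrable. Hence $v=0$, and the flows and densities coincide. This completes the proof of Theorem \ref{main}.

\begin{proof}[Proof of Proposition \ref{blow}]
Take $u_0=0$ and $\varrho_0=\varrho_0(x_1)$ with mean one, and suppose that a strong solution exists for every $T$. Inequality \eqref{ell} still holds, so Section \ref{uniq} applies. By symmetry, $\varrho=\varrho(t,x_1)$ and $u=(v(t,x_1),0,0)$. The stress $\sigma=\cS_{11}$ has the sign of $\partial_1v$, and $|\sigma|\le C(1+|\partial_1v|)^{m-1}$. Distinguishing whether $|\partial_1v|\ge|\varrho-1|$ or not, we get
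\[
|\sigma(\varrho-1)|\le\sigma\partial_1v+C(1+\varrho)^m .
\]
Let $\chi$ be the primitive of $\varrho-1$ in $x_1$ with zero mean. Then $|\chi|\le4$ and $\partial_t\chi=-\varrho v$. The functional $I=\int(\frac{\varrho^m}{m-1}-\frac12\varrho v^2-\varrho v\chi)$ satisfies $I\le\int\varrho^m+C$ and
\[
I'=\int\Big(\sigma\partial_1v+\varrho v^2+(\sigma+\varrho^m)(\varrho-1)\Big)\ge\frac12\int\varrho^{m+1}-C\ge cI_+^{1+1/m}-C .
\]
The constants do not depend on $\varrho_0$. If $\int\varrho_0^m$ is large, $I$ becomes infinite in finite time, a contradiction.
\end{proof}

\section{Regularity of the stationary system}\label{stat}
This section establishes the estimates used above.

\begin{Theorem}\label{reg}
Assume {\rm(H1)} and {\rm(H2)}. There is $\alpha_0\in(0,\frac1{20}]$ with the following property. Let $0<\alpha\le\alpha_0$, and let $u\in C^{1,\alpha}(\Omega)$, $P\in C^\alpha(\Omega)$, $f\in L^{10/3}(\Omega)$ satisfy
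\begin{equation}\label{st}
\dvr\cS(\D u)=\nabla P+f .
\end{equation}
Put $M=\|E\|_\infty$, $n=\|f\|_{10/3}$, $\ell=\log(3+[\D u]_\alpha)$, $y=1+\int_\Omega W(\D u)$ and $N=\|f\|_2+y^{1/p'}$. Then, with $C=C(\alpha,\mu,\eta)$,
\begin{gather}
[\D u]_\alpha\le C(1+M+[P]_\alpha+n),\label{sch}\\
M\le C\big(y+\|d\|_\infty\ell+n^{1/(p-1)}\big),\label{lip}\\
\|\cS\|_\infty\le C\big(y+M^{p-1}+\|P\|_\infty+n\big)\ell,\label{stress}\\
\int_\Omega(1+|\cS|)|\nabla u|^2\le C(1+\|P\|_\infty)\,y^{\frac{5p-7}{5p-6}}N^{\frac6{5p-6}},\label{L1}\\
\int_\Omega\Big((1+|\cS|)|\nabla u|^4+(1+|\cS|)^2|\nabla u|^2\Big)\le C(1+\|P\|_\infty)^2\,yN^{18/5}.\label{L2}
\end{gather}
\end{Theorem}

The ratio of the two viscosities is not bounded in either direction. Our main step therefore uses only the monotonicity of $b$. We call functions $\sigma,e$ \emph{similarly ordered} if $(\sigma(x)-\sigma(x'))(e(x)-e(x'))\ge0$ for all $x,x'$.

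We also normalize the shear law. Where $|E|\le K$, the field $Z=S(E)/\varphi(K)$ satisfies $|Z|\le1$ and
\[
\frac EK=\Psi(Z):=\psi(|Z|)\frac Z{|Z|},\qquad\psi(s)=\frac{\varphi^{-1}(s\varphi(K))}K .
\]
By (H1), for every $K>0$ the function $\psi\in C^1([0,1])$ is increasing and concave, with
\begin{equation}\label{psi}
\psi(0)=0,\qquad\psi(1)=1,\qquad\psi(s)\le s^{10/13}.
\end{equation}
All constants below are uniform over such $\psi$. We have $\psi(s)/s\ge\psi'(s)\ge\psi'(1)\ge\frac{10}{13}$. Concavity and the bound $|Z/|Z|-Z'/|Z'||\le2\min\{1,|Z-Z'|/|Z|\}$ then give
\begin{equation}\label{Psi}
\begin{gathered}
(\Psi(Z)-\Psi(Z'))\cdot(Z-Z')\ge\tfrac{10}{13}|Z-Z'|^2,\\
|\Psi(Z)-\Psi(Z')|\le3\min\{|Z-Z'|^{10/13},\,|Z-Z'|/|Z|\}.
\end{gathered}
\end{equation}

\subsection{A weighted inequality}
Let $\nu=\frac1{10}$ and $\cH=L^2(\R^3;|x|^{-3-2\nu}{\rm d}x)$, with product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. Matrix fields other than gradients are symmetric, and $Z$ is always traceless with $|Z|\le1$.

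\begin{Proposition}\label{weighted}
Let $Z,\sigma,e$ be bounded and measurable on $\R^3$, with $\sigma,e$ similarly ordered. Assume that they equal constants $Z_0,\sigma_0,e_0$ near the origin, and that $|Z_0|\ge0.98$. Let $\Sigma$ and $v$ vanish near the origin, let $\Sigma,\nabla v\in\cH$, and let $\dvr\Sigma\in L^2$ have compact support. Define $G_1,G_2$ by
\[
\Sigma=Z-Z_0+(\sigma-\sigma_0)\I+G_1,\qquad
\D v=\Psi(Z)-\Psi(Z_0)+\tfrac13(e-e_0)\I+G_2 .
\]
Then $U=(Z,\Psi(Z),\sigma,e)$ satisfies
\[
\|U-U(0)\|\le C\big(\|G_1\|+\|G_2\|+\||x|\dvr\Sigma\|\big).
\]
\end{Proposition}

Power weights with explicit constants are the basis of Koshelev's regularity method \cite{Ko}, and the diagonalization below is familiar from sharp Hardy--Rellich inequalities \cite{Ya}. The idea is as follows. Divergence-free fields are orthogonal to symmetric gradients in $\dot H^{3/2+\nu}$, which scales like $\cH$. We compare this product with one that respects monotonicity, in such a way that no error falls on the trace parts.

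\begin{Lemma}\label{operators}
There are commuting, bounded, positive self-adjoint operators $\cA,\cK$ on matrix fields in $\cH$ with the following properties.
\begin{enumerate}[label={\rm(\roman*)}]
\item For a scalar kernel $k\ge0$,
\[\langle\cA F,G\rangle=\iint k(x,x')(F(x)-F(x'))\cdot(G(x)-G(x'))\,{\rm d}x\,{\rm d}x'.\]
\item $\cK$ preserves traceless fields, and $\cK(\sigma\I)=\sigma\I$.
\item If $\Sigma,\nabla v,v/|x|\in\cH$ and $\dvr\Sigma=0$, then
\[\langle\cA\cK\Sigma,\D v\rangle=0,\qquad\|\Sigma\|\le C\|\Sigma^D\|,\qquad\|\D v\|\le C\|\D^Dv\|.\]
\item $\cA(1.28\,\cK-0.24\,\cK^2-0.304)-0.014\big(\cA^2(\cK-1)^2+\frac14\big)\ge c>0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
\emph{Definition.} Put $z=\nu+i\tau$. The Mellin transform
\[
G\mapsto(2\pi)^{-1/2}\int_0^\infty r^{-z}G(r\omega)\frac{{\rm d}r}r
\]
maps the complexification of $\cH$ unitarily onto $L^2(\R_\tau\times\mathbb S^2)$. Matrix fields on $\mathbb S^2$ have three commuting orthogonal decompositions. The first is into trace and traceless parts. The second is by the degree $l$ of the spherical harmonics in each entry. The third is by the total angular momentum $j$, that is, into isotypic components of the action $G\mapsto OG(O^\top\omega)O^\top$ of $SO(3)$. Multiples of $\I$ have spin $0$ and traceless matrices have spin $2$. So $l=j$ on the trace part and $|l-j|\le2$ on the traceless part.

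A \emph{block} is the finite-dimensional space obtained by fixing $j$ and the parity of $l$. In a block, put $l_*=j$ if $l-j$ is even and $l_*=j+1$ otherwise. Only the degrees $l_*$ and $l_*\pm2$ can occur. Let $c_l=c_l(z)$ be the constants of Theorem \ref{bochner}. For a small $s>0$, chosen below, let $\cA$ and $\cK$ be multiplication by
\[
h_l^s=\frac{h_l}{1+sh_l}\quad\text{and}\quad\frac{|c_l|^2/h_l^s}{|c_{l_*}|^2/h^s_{l_*}},\qquad\text{where }h_l=l(l+1)+|z|^2 .
\]
Both multipliers are even in $\tau$, so real fields remain real. Property (ii) is clear.

\emph{Proof of (i).} Let $t=\log r$. On the functions $r^{-\nu}G\in L^2(\R_t\times\mathbb S^2)$ we have $\cA=s^{-1}(1-(1+sA_0)^{-1})$, where $A_0=-\partial_t^2-\Delta_{\mathbb S^2}+\nu^2$. The resolvent has a nonnegative symmetric kernel. Its integral over the sphere is a multiple of $\exp(-\sqrt{\nu^2+1/s}\,|t-t'|)$, and it reproduces $r^{-\nu}$ because $A_0r^{-\nu}=0$. Symmetrization gives (i).

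\emph{Proof of (iii).} Dilations, rotations and $x\mapsto-x$ preserve the class of divergence-free fields and the class of symmetric gradients. Fix a block and let $\Sigma_l,D_l$ be the components in it of the Mellin transforms of $\Sigma,\D v$. For almost every $\tau$, the field $|x|^z\sum_l\Sigma_l$ is then divergence free, and $|x|^z\sum_lD_l$ is the symmetric gradient of a homogeneous field. Since $\operatorname{Re}z>0$, this holds across the origin.

By Theorem \ref{bochner}, their Fourier transforms on the unit sphere are $\hat\Sigma=\sum c_l\Sigma_l$ and $\hat D=\sum c_lD_l$. They satisfy $\hat\Sigma(\xi)\xi=0$ and $\hat D(\xi)=\sym(\xi\otimes g(\xi))$ for some $g$. Hence, pointwise,
\[
\hat\Sigma\cdot\overline{\hat D}=0,\qquad|\tr\hat\Sigma|\le3|\hat\Sigma^D|,\qquad|\tr\hat D|\le\tfrac32|\hat D^D| .
\]
Integrating the first relation gives $\sum_l|c_l|^2\int_{\mathbb S^2}\Sigma_l\cdot\overline{D_l}=0$, which is the identity in (iii). The other two relations give the two inequalities, because
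\[
\Big|\frac{c_{l+2}}{c_l}\Big|=\frac{|l+3+z|}{|l-z|}\in[1,31].
\]

\emph{Proof of (iv).} Put $\lambda_l^s=|c_{l+2}/c_l|^2h_l^s/h_{l+2}^s$. The joint values $(\kappa,h)$ of the multipliers of $(\cK,\cA)$ are of the forms
\[
(1,h_l^s),\qquad(1/\lambda_l^s,h_l^s),\qquad(\lambda_l^s,h_{l+2}^s).
\]
Since $h_l^s$ is bounded away from zero, it suffices to find a positive lower bound on these pairs for
\[
\Theta(\kappa,h)=1.28\kappa-0.24\kappa^2-0.304-0.014\Big(h(\kappa-1)^2+\frac1{4h}\Big).
\]

First let $s=0$ and $\lambda_l=\lambda_l^0$. From $|l-z|^2=h_l-1.2l$ and $|l+3+z|^2=h_{l+2}+1.2(l+3)$ we get
\begin{equation}\label{lam}
\lambda_l=\Big(1+\frac{1.2(l+3)}{h_{l+2}}\Big)\Big(1+\frac{1.2\,l}{|l-z|^2}\Big)
=1+\frac{1.2(2l+3)(h_l+2l)}{(h_l-1.2l)h_{l+2}} .
\end{equation}
The first expression gives $1\le\lambda_0\le\frac85$, and $1\le\lambda_l\le1.4(1+\frac{1.2}{0.81})<\frac72$ for $l\ge1$. By the second, the inequality $\lambda_l\le h_{l+2}/h_l$ is equivalent to
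\[
0.4h_l^2+(1.6l+6)h_l\ge4.8l^2+7.2l ,
\]
and this holds because $h_l\ge2l$. Moreover,
\[
q_l:=h_{l+2}\frac{(\lambda_l-1)^2}{\lambda_l}=\frac{1.44(2l+3)^2}{|l+3+z|^2}\cdot\frac{h_l+2l}{h_l}\cdot\frac{h_l+2l}{h_l-1.2l}.
\]
Each factor is largest at $\tau=0$. Thus $q_0<2$, and
\[
q_l\le\frac{1.44(2l+3)^2\,l}{(l-0.1)^2(l+1)}<23\qquad(l\ge1).
\]
For $\kappa=1/\lambda_l$, the bound $\lambda_l\le h_{l+2}/h_l$ gives $h_l(\kappa-1)^2\le q_l\kappa^2$. Hence every pair falls into one of the following cases, the first of which is $h=h_0$:
\[
\begin{array}{c|c|c|c}
h\ge&\kappa\in&h(\kappa-1)^2\le&\Theta\ge\\\hline
0.01&[5/8,1]&2&1.28\kappa-0.24\kappa^2-0.682\\
2&[2/7,1]&23\kappa^2&1.28\kappa-0.562\kappa^2-0.306\\
2&[1,7/2]&23\kappa&0.958\kappa-0.24\kappa^2-0.306
\end{array}
\]
These concave polynomials exceed $0.01$ at the endpoints of their intervals. So $\Theta>0.01$ for $s=0$.

For $0<s\le\frac14$ we have $\lambda_l^s=\lambda_l\big(1+\frac{s(4l+6)}{1+sh_l}\big)$. Let $h_l\to\infty$ and recall that $l\le\sqrt{h_l}$. By \eqref{lam}, uniformly in $s$, we have $\lambda_l^s\to1$, $h^s_{l+2}/h_l^s\to1$, $h_l^s\ge2$ eventually, and
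\[
\limsup\sqrt{h_l^s}\,(\lambda_l^s-1)\le2.4+4\sup_{x>0}x(1+x)^{-3/2}<4 .
\]
Thus $\Theta\ge\frac14$ when $h_l$ exceeds a number independent of $s$. On the remaining compact set of $(l,\tau)$ the multipliers converge uniformly as $s\to0$. A sufficiently small $s$ gives (iv).
\end{proof}

\begin{proof}[Proof of Proposition \ref{weighted}]
Let $F=\cJ\dvr\Sigma$. Hardy's inequality and Theorem \ref{stein} give
\[
\|F-F(0)\|\le C\||x|\nabla F\|\le C\||x|\dvr\Sigma\| .
\]
After subtracting $F-F(0)$ from $\Sigma$ and $G_1$, we may assume $\dvr\Sigma=0$. Hardy's inequality also gives $v/|x|\in\cH$. Put $Y=Z-Z_0$, $\Phi=\Psi(Z)-\Psi(Z_0)$ and $g=\|G_1\|+\|G_2\|$. By \eqref{Psi} and (iii),
\begin{equation}\label{UY}
\|U-U(0)\|\le C(\|Y\|+g).
\end{equation}
In the identity in (iii), the product of $(\sigma-\sigma_0)\I$ and $(e-e_0)\I$ is nonnegative by (i) and (ii). Therefore
\begin{equation}\label{upper}
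\langle\cA\cK Y,\Phi\rangle\le Cg(\|Y\|+g).
\end{equation}

For a lower bound we separate the steep part of $\psi$. Write $\psi=\psi_1+\psi_2$ with $\psi_2(s)=\int_0^s(\psi'-1.8)_+$, and correspondingly $\Psi=\Psi_1+\Psi_2$. The derivative of $\Psi_1$ is symmetric with spectrum in $[0.76,1.8]$, so $\Psi_1-1.28\,\mathrm{id}$ is $0.52$-Lipschitz. The map $\Psi_2$ is monotone. The function $\psi_2$ is concave and constant on $[0.98,1]$, and
\[
\psi_2(1)\le\max_s\big(s^{10/13}-1.8s\big)=0.54\,(50/117)^{13/3}<0.0136 .
\]
Put $\beta=\psi_2(1)/|Z_0|\le0.014$. These properties imply $|\psi_2(s)-\beta s|\le\beta|s-|Z_0||$ on $[0,1]$. Hence $\Phi=1.28\,Y+Y_1+Y_2$, where $Y_1$ is a $0.52$-Lipschitz function of $Y$ and
\[
Y_2=\Psi_2(Z)-\Psi_2(Z_0)=\beta Y+Y_3,\qquad|Y_3|\le\beta|Y| .
\]
By (i), $\langle\cA Y_1,Y_1\rangle\le0.52^2\langle\cA Y,Y\rangle$ and $\langle\cA Y,Y_2\rangle\ge0$. Since $0.52^2<4\cdot0.24\cdot0.29$, we obtain
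\begin{align*}
\langle\cA\cK Y,Y_1\rangle&\ge-0.24\langle\cA\cK^2Y,Y\rangle-0.29\langle\cA Y,Y\rangle,\\
\langle\cA\cK Y,Y_2\rangle&\ge\langle\cA(\cK-1)Y,\beta Y+Y_3\rangle\\
&\ge-0.014\big(\langle\cA Y,Y\rangle+\|\cA(\cK-1)Y\|^2+\tfrac14\|Y\|^2\big).
\end{align*}
By (iv), $\langle\cA\cK Y,\Phi\rangle\ge c\|Y\|^2$. Together with \eqref{upper} and \eqref{UY}, this proves the proposition.
\end{proof}

\subsection{Decay where the stress is nearly maximal}
Let $v\in C^1(\overline{B_1})$, and let $Z,\sigma,e,G_1,G_2$ be continuous on $\overline{B_1}$, with $\sigma,e$ similarly ordered. Assume that
\begin{equation}\label{norm}
\D v=\Psi(Z)+\tfrac13e\I+G_2,\qquad\dvr\Sigma=0,\qquad\Sigma=Z+\sigma\I+G_1 .
\end{equation}
This system is invariant under the rescaling $v(rx)/r$, $\Sigma(rx)$. With $U=(Z,\Psi(Z),\sigma,e)$ put
\[
\cE(r)^2=\big(|U-(U)_{B_r}|^2\big)_{B_r},\qquad\fm(r)=(|Z|)_{B_r}.
\]

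\begin{Lemma}\label{decay}
There is an absolute constant $C_0$ such that, if $0<\theta\le\frac18$, $\fm(\theta)\ge0.99$ and $|G_1|+|G_2|\le g$ on $B_1$, then
\[
\cE(\theta)\le C_0\theta^\nu\cE(1)+C_\theta g .
\]
\end{Lemma}

\begin{proof}
Write $\cE=\cE(1)$. We shall choose $h=h(\theta)\le\frac18$. Since $\cE(\theta)\le\theta^{-3/2}\cE$, we may assume $g\le h\cE$.

\emph{Step 1: a good centre.} Let $|\xi|\le h$, and let $\zeta\in C_c^\infty(B_{3/4};[0,1])$ equal $1$ on $B_{1/2}$. In this step norms are taken over $B_{3/4}$. By Korn's inequality, $v_\xi=\delta_\xi v-(\nabla v)_{B_1}\xi$ satisfies $\|v_\xi\|_2\le Ch\cE$. Testing $\dvr\delta_\xi\Sigma=0$ with $\zeta^2v_\xi$ gives
\[
\int\zeta^2\big(\delta_\xi Z\cdot\delta_\xi\Psi(Z)+\delta_\xi\sigma\,\delta_\xi e\big)\le Ch\cE^2 .
\]
By \eqref{Psi} and similar ordering, $\|\zeta\delta_\xi Z\|_2\le Ch^{1/2}\cE$.

As $\fm(\theta)\ge0.99$ and $|Z|\le1$, we have $|Z|\ge0.98$ on at least half of $B_\theta$. Comparing values of $Z$ at pairs of points, we see that $\{|Z|\le\frac12\}$ has measure at most $C_\theta\cE^2$. We use the H\"older bound in \eqref{Psi} on this set and the Lipschitz bound elsewhere:
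\[
\|\zeta\delta_\xi\Psi(Z)\|_2\le6\|\zeta\delta_\xi Z\|_2+C_\theta\|\zeta\delta_\xi Z\|_2^{10/13}\cE^{3/13}\le C_\theta h^{1/3}\cE .
\]
The same bound holds for $\zeta\delta_\xi e$, because $\|\dvr(\zeta v_\xi)\|_2^2\le6\|\D^D(\zeta v_\xi)\|_2^2$. It holds for $\zeta\delta_\xi\sigma$ by Ne\v cas' inequality, because
\[
\nabla(\zeta\delta_\xi\sigma)=\delta_\xi\Sigma\,\nabla\zeta-\dvr\big(\zeta\delta_\xi(Z+G_1)\big)
\]
and the first term on the right is at most $Ch\cE$ in $W^{-1,2}(B_1)$. We average over $\xi$ and over $B_\theta\cap\{|Z|\ge0.98\}$. This gives a point $x_0\in B_\theta$ with
\begin{equation}\label{centre}
|Z(x_0)|\ge0.98,\qquad\big(|U-U(x_0)|^2\big)_{B_h(x_0)}\le C_\theta h^{2/3}\cE^2 .
\end{equation}
We also choose $x_1\in B_1$ with $(|U-U(x_1)|^2)_{B_1}\le2\cE^2$.

\emph{Step 2: cut-off at both ends.} For $i=0,1$ put $\Sigma_i=Z(x_i)+\sigma(x_i)\I$, and let $v_i$ be affine with $\D v_i=\Psi(Z(x_i))+\frac13e(x_i)\I$. By the Korn--Poincar\'e inequality we can choose their rigid parts so that
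\[
\big(|v-v_0|^2\big)_{B_h(x_0)}\le C_\theta h^{2+2/3}\cE^2,\qquad\big(|v-v_1|^2\big)_{B_1}\le C\cE^2 .
\]
Move the origin to $x_0$. Let $\chi$ be a smooth cut-off which equals $1$ for $h\le|x|\le\frac12$ and $0$ for $|x|\le\frac h2$ or $|x|\ge\frac34$, with $|\nabla\chi|\le C/|x|$. Define
\[
\Sigma^\sharp=\begin{cases}\chi(\Sigma-\Sigma_0),&|x|\le\frac12,\\
\chi(\Sigma-\Sigma_1)+\Sigma_1-\Sigma_0,&|x|\ge\frac12,\end{cases}
\]
and define $v^\sharp$ in the same way from $v,v_0,v_1$. Let $U^\sharp$ equal $U(x_0)$ on $B_h$, $U$ on $B_{1/2}\setminus B_h$, and $U(x_1)$ elsewhere. Since $U^\sharp$ takes only values of $U$, its last two components are similarly ordered. So Proposition \ref{weighted} applies to $U^\sharp,\Sigma^\sharp,v^\sharp$.

Its three error terms vanish outside $B_{3/4}\setminus B_{h/2}$. Their quadratic means are at most $C_\theta h^{1/3}\cE$ on $B_h\setminus B_{h/2}$ and at most $C\cE$ on $B_{3/4}\setminus B_{1/2}$. In between they are bounded pointwise by $g\le h\cE$. Hence
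\[
\|U^\sharp-U(x_0)\|\le C\cE+C_\theta h^{1/3-\nu}\cE .
\]
The original ball $B_\theta$ lies in $B_{2\theta}(x_0)$. By \eqref{centre},
\[
\cE(\theta)\le C\theta^\nu\|U^\sharp-U(x_0)\|+C_\theta h\cE .
\]
As $\nu<\frac13$, a sufficiently small $h(\theta)$ gives the claim.
\end{proof}

\begin{Lemma}\label{persist}
Assume \eqref{norm} with $|G_1|+|G_2|\le g_0+g_1|x|^\alpha$, where $g_0+g_1\le1$ and $0<\alpha\le\frac1{20}$. Assume also that
\begin{equation}\label{esig}
|e(x)-e(x')|\le C_1(1+|\sigma(x)-\sigma(x')|).
\end{equation}
Then $\cE(r)\le C$ for $r\le1$. If moreover $0<s_1\le s_2\le\vartheta\le\frac18$ and $\fm\ge0.99$ on $[s_1,s_2]$, then
\begin{gather}
\cE(s_1)\le C\big((s_1/s_2)^\alpha+g_0\big),\label{p1}\\
\cE(s_2)+|\fm(s_1)-\fm(s_2)|\le C\vartheta^\nu+C_{\vartheta,\alpha}\big(g_1+g_0\log(3s_2/s_1)\big).\label{p2}
\end{gather}
The constants $C$ depend only on $C_1$.
\end{Lemma}

\begin{proof}
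The fields $Z$, $\Psi(Z)$, $G_1$ are bounded by $1$, and $\nabla\sigma=-\dvr(Z+G_1)$. Ne\v cas' inequality and \eqref{esig} give $\cE(r)\le C$. Lemma \ref{decay} on $B_{s_2/\vartheta}$ then gives
\[
\cE(s_2)\le C\vartheta^\nu+C_\vartheta(g_0+g_1).
\]
Fix $\theta\le\frac18$ with $C_0\theta^\nu\le\frac12\theta^{1/20}$. As long as $\theta^ks_2\ge s_1$, iteration of Lemma \ref{decay} yields
\[
\cE(\theta^ks_2)\le2^{-k}\theta^{k\alpha}\cE(s_2)+C(g_0+g_1\theta^{k\alpha}).
\]
For $\theta r\le r'\le r$, both $\cE(r')$ and $|\fm(r')-\fm(r)|$ are at most $\theta^{-3/2}\cE(r)$. This proves \eqref{p1}, and summation over $k$ proves \eqref{p2}.
\end{proof}

\subsection{Proof of Theorem \ref{reg}}
Put $F=\cJ f$ and $H=P\I+F$. Then $\|F\|_{W^{1,2}}\le C\|f\|_2$ and $\|F\|_{C^{1/10}}\le Cn$, and \eqref{st} reads
\begin{equation}\label{st2}
\dvr\big(S(E)+b(d)\I-H\big)=0 .
\end{equation}

\begin{proof}[Proof of \eqref{sch}]
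We use an alternative of the kind known for the $p$-Laplace system \cite{Uh}: on a smaller ball, either the maximum of $|E|$ drops or the mean oscillation starts to decay. For small $\vartheta$ and $\epsilon$, fixed below, put
\[
r_k=(\vartheta/4)^k,\qquad K_0=1+M+[H]_\alpha/\epsilon,\qquad K_k=K_0r_k^\alpha .
\]
Fix $x_0$ and suppose that
\begin{equation}\label{ind}
|E|\le K_k\quad\text{on }B_{r_k}(x_0).
\end{equation}
This is true for $k=0$. On any ball $B_r(x')\subset B_{r_k}(x_0)$, rescaled to $B_1$, the fields
\[
Z=\frac{S(E)}{\varphi(K_k)},\quad\sigma=\frac{b(d)}{\varphi(K_k)},\quad e=\frac d{K_k},\quad G_1=\frac{H(x')-H}{\varphi(K_k)},\quad G_2=0
\]
solve \eqref{norm}. Since $\varphi(K)\ge cK$, we can take $g_0=0$ and $g_1=C\epsilon$. Condition \eqref{esig}, with $C_1=C_1(\mu,\eta)$, follows from \eqref{logb} and
\[
\log(1+\varphi(K)t)\le(1+t)\log(1+\varphi(K))\le CK(1+t).
\]
So Lemma \ref{persist} applies. Choose $\vartheta$ so that $C\vartheta^\nu\le0.0005$ in \eqref{p2}. Next choose $\alpha_0\le\frac1{20}$ with $(\vartheta/4)^{1.3\alpha_0}\ge0.998$. Finally, given $\alpha\le\alpha_0$, choose $\epsilon$ so that $g_1\le1$ and the right side of \eqref{p2} is at most $0.001$.

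We claim that
\begin{equation}\label{camp}
\big(|\D u-(\D u)_{B_r(x_0)}|^2\big)_{B_r(x_0)}^{1/2}\le CK_0r^\alpha\qquad(0<r\le1).
\end{equation}
Whenever \eqref{ind} holds, the bound $\cE\le C$ proves \eqref{camp} for $r_{k+1}\le r\le r_k$. It remains to consider the first $k$, if any, for which \eqref{ind} fails at $k+1$. Then $|E(x')|>K_{k+1}$ at some $x'\in B_{r_{k+1}}(x_0)$, so $|Z(x')|\ge0.998$ by \eqref{psi}.

We now indicate the centre in $\fm$ and $\cE$ and use unscaled radii. Apply \eqref{p2} in $B_{r_k/2}(x')$, noting that $\vartheta r_k/2=2r_{k+1}$. The continuous function $\fm_{x'}$ starts at $\fm_{x'}(0+)\ge0.998$, and it changes by at most $0.001$ while it is at least $0.99$. Hence $\fm_{x'}\ge0.997$ on $(0,2r_{k+1}]$ and $\cE_{x'}(2r_{k+1})\le0.001$. Since $B_{r_{k+1}}(x_0)\subset B_{2r_{k+1}}(x')$,
\[
\fm_{x_0}(r_{k+1})\ge0.997-\sqrt8\cdot0.001>0.994 .
\]
The same continuity argument in $B_{r_k/2}(x_0)$, now with decreasing radii, gives $\fm_{x_0}\ge0.993$ on $(0,r_{k+1}]$. So \eqref{p1} proves \eqref{camp} for $r\le r_{k+1}$. Campanato's criterion turns \eqref{camp} into \eqref{sch}.
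\end{proof}

\begin{proof}[Proof of \eqref{lip}]
The argument is related to the Lipschitz estimate of Chipot and Evans \cite{CE}. We may assume $M=|E(0)|\ge1$. This time we treat $d$ as an error and take
\[
Z=\frac{S(E)}{\varphi(M)},\quad\sigma=\frac{b(d)-P}{\varphi(M)},\quad e=0,\quad G_1=\frac{F(0)-F}{\varphi(M)},\quad G_2=\frac{d\,\I}{3M}.
\]
Here $g_0=\|d\|_\infty/M$ and $g_1=Cn/M^{p-1}$. If $g_0+g_1>1$, then \eqref{lip} holds. Otherwise Lemma \ref{persist} applies, and we fix $\vartheta$ with $C\vartheta^\nu\le0.005$ in \eqref{p2}.

If $\fm(\vartheta)\ge0.99$, then $M^{p-1}\le C\int_\Omega|S(E)|\le Cy$. If not, since $\fm(0+)=1$, there is a smallest $s_2\in(0,\vartheta)$ with $\fm(s_2)=0.99$. Put $s_1=s_2\exp(-\ell/\alpha)$. Then $|E|\ge M-1$ on $B_{s_1}$, so $\fm(s_1)\ge1-2/M$ by \eqref{psi}. Now \eqref{p2} gives
\[
0.005\le2/M+C(g_1+g_0\ell),
\]
which implies \eqref{lip}.
\end{proof}

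\begin{proof}[Proof of \eqref{stress}]
Let $\mathcal R=\Delta^{-1}\dvr\dvr$. By \eqref{st2},
\begin{equation}\label{flux}
b(d)-(b(d))_\Omega=\mathcal R(H-S(E)).
\end{equation}
The operator $\mathcal R$ maps $L^\infty$ to $BMO$, and $\|b(d)\|_1\le Cy$. Therefore the mean of $|b(d)|$ over any ball of radius $\exp(-\ell/\alpha)$ is bounded by the right side of \eqref{stress}. The oscillation of $d$ on such a ball is bounded by an absolute constant. By \eqref{logb}, all values of $1+|b(d)|$ on the ball are comparable, and \eqref{stress} follows.
\end{proof}

\begin{proof}[Proof of \eqref{L1} and \eqref{L2}]
We first show that
\begin{equation}\label{Ls}
1+\|\nabla u\|_s^s\le C_s\,y^{1-\theta}N^{6\theta},\qquad\theta=\frac{s-p}{5p-6},\quad p\le s<3p .
\end{equation}
For $s=p$ this is Korn's inequality. By interpolation we may then assume $s\ge p+1$, so that $m=\frac s{p-1}\in[2,6]$. By \eqref{logb} and Jensen's inequality,
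\begin{equation}\label{dlog}
\|d\|_s\le C_s\log(2+\|b(d)\|_1)\le C_sy^{1/p}.
\end{equation}
The field $v=u-\nabla\Delta^{-1}d$ is solenoidal, and $A=E-\D v$ satisfies $\|A\|_s\le C\|d\|_s$. Moreover, for any ball $B$,
\[
\dvr S(\D v)+\nabla(b(d)-P)=\dvr\big(F-(F)_B+S(\D v)-S(E)\big).
\]
For any $\epsilon>0$ we have $|S(\D v)-S(E)|^m\le\epsilon(1+|\D v|^s)+C_\epsilon|A|^s$. For $B=B_{2r}$, the Sobolev--Poincar\'e inequality gives
\[
\int_B|F-(F)_B|^m\le Cr^{3-m/2}\|\nabla F\|_{L^2(B)}^m .
\]
We apply Theorem \ref{DK} on a covering of $\Omega$ by balls of radius $r\le1$ with bounded overlap, sum, and absorb the term with $\epsilon$. The result is
\[
1+\|\nabla u\|_s^s\le C\big(r^{3-3s/p}y^{s/p}+r^{3-m/2}N^m\big).
\]
The choice $r=(y^{1/p'}/N)^{2p/(5p-6)}$ gives \eqref{Ls}.

Put $\Pi=1+\|P\|_\infty$. By \eqref{flux}, $\|b(d)-(b(d))_\Omega\|_{p'}\le C\Pi N$. Let $\beta=(|b(d)|)_\Omega$. Using \eqref{logb}, Jensen's inequality, $\int_\Omega d=0$ and \eqref{dlog}, we find
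\[
c\beta\log(1+\beta)\le\int_\Omega b(d)d=\int_\Omega\big(b(d)-(b(d))_\Omega\big)d\le C\Pi N\log(2+\beta).
\]
So $\beta\le C\Pi N$. By \eqref{flux} again, $1+|\cS|\le C(g_1+g_2)$, where $g_1=|S(E)|+|\mathcal RS(E)|$ and
\[
\|g_1\|_{s/(p-1)}\le C(1+\|\nabla u\|_s)^{p-1},\qquad\|g_2\|_6\le C\Pi N .
\]
The left side of \eqref{L1} is therefore at most
\[
C\big(1+\|\nabla u\|_{p+1}^{p+1}+\Pi N\|\nabla u\|_{12/5}^2\big).
\]
By \eqref{Ls}, both nonconstant terms have the exponents stated in \eqref{L1}. The left side of \eqref{L2} is at most
\[
C\big(1+\|\nabla u\|_{p+3}^{p+3}+\Pi N\|\nabla u\|_{24/5}^4+\|\nabla u\|_{2p}^{2p}+\Pi^2N^2\|\nabla u\|_3^2\big).
\]
All Lebesgue exponents here lie in $[p,3p)$. By \eqref{Ls}, the power of $N$ is $\frac{18}{5p-6}$ in the first two nonconstant terms and $\frac{6p}{5p-6}$ in the last two. Both numbers are below $\frac{18}5$, and the powers of $y$ are at most one. This proves \eqref{L2}, and with it Theorem \ref{reg}.
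\end{proof}

\section{Appendix}
Besides linear Schauder and Calder\'on--Zygmund theory, Campanato's criterion, the inequalities of Korn and Hardy, and Ne\v cas' inequality $\|g-(g)_B\|_{L^2(B)}\le C\|\nabla g\|_{W^{-1,2}(B)}$, we have used three known results.

\begin{Theorem}[Diening and Kaplick\'y \cite{DK}]\label{DK}
Assume {\rm(H1)} and let $p\le s<3p$. Let $v\in W^{1,p}(B_{2r})$ be solenoidal, and let $G\in L^{s/(p-1)}(B_{2r})$ be symmetric, where $B_{2r}\subset\R^3$. If $\dvr(S(\D v)-G)$ is a gradient, then
\[
\big(|\D v|^s\big)_{B_r}\le C\big(1+|G|^{\frac s{p-1}}\big)_{B_{2r}}+C\big(|\D v|^p\big)_{B_{2r}}^{s/p},
\]
with $C$ independent of $r$.
\end{Theorem}
This is the local $L^q$ estimate of \cite{DK}, with $q=s/p<3$, for the $N$-function $\int_0^t\varphi$. That function lies between $ct^p$ and $C(1+t^p)$, and its second derivative is monotone and comparable to $\varphi(t)/t$.

\begin{Theorem}[{\cite[Chapter IV, Theorem 4.1]{SW}}]\label{bochner}
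Let $Y_l$ be a spherical harmonic of degree $l$ on $\mathbb S^2$ and let $\operatorname{Re}z>-3$. Away from the origin, the Fourier transform of $|x|^zY_l(x/|x|)$ is $c_l(z)|\xi|^{-3-z}Y_l(\xi/|\xi|)$, where
\[
c_l(z)=i^{-l}2^{z+3}\pi^{3/2}\,\frac{\Gamma\big((l+3+z)/2\big)}{\Gamma\big((l-z)/2\big)} .
\]
\end{Theorem}
The reference treats $-3<\operatorname{Re}z<0$. The remaining values follow by analytic continuation.

\begin{Theorem}[Stein \cite{St}]\label{stein}
The operator $\nabla^2\Delta^{-1}$ is bounded on $L^2(\R^3;|x|^\beta{\rm d}x)$ if $|\beta|<3$.
\end{Theorem}

\end{document}
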